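\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\Fw}{F_\omega}
\newcommand{\ar}{\rightarrow}
\newcommand{\eqc}{=_C}
\newcommand{\nf}{\mathit{nf}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\Du}{\mathsf{D}}
\newcommand{\tr}[1]{\langle #1\rangle}

\newenvironment{proof}{\noindent{\em Proof. }}{\hfill$\Box$\medskip}

\newcounter{counter}
{\theorembodyfont{\rmfamily}
  \newtheorem{defn}[counter]{Definition}
  \newtheorem{lem}[counter]{Lemma}
  \newtheorem{thm}[counter]{Theorem}
}

\begin{document}

\begin{frontmatter}

\title{Genericity and its Failure in System $\Fw$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Longo, Milsted and Soloviev (TCS 121, 1993) extended System F with an
  equation, called ``Axiom C'', which says that a type argument is
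  irrelevant when the type of the result does not depend on it. Their
  Genericity Theorem states that two polymorphic terms which then agree at
  one type are equal. We show that this theorem does not extend to System
  $\Fw$, nor to the Calculus of Constructions: no closed type has this
  property, and two different terms may even agree at every closed type of
  System F. We also determine what remains true in $\Fw$. A set of closed
  types suffices to test equality if and only if the outermost quantifiers
  of its members range over infinitely many kinds. The negative results
  come from an encoding of higher-order unification, which also shows that
  equality modulo Axiom C is undecidable in $\Fw$.
\end{abstract}

\end{frontmatter}


\section{Introduction}

A polymorphic program is expected to do the same thing at all types. We
are interested in how much of this expectation can be captured by one
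simple equation, in a calculus that has type operators as well as types.

The distinction between parametric and ad hoc polymorphism goes back to
Strachey \cite{strachey}. System F, introduced by Girard
\cite{girard71,girard72} and by Reynolds \cite{reynolds74}, is the basic
calculus of the first kind. Girard showed that normalization is lost if
one adds an operator $J$ that can compare types (see also \cite{harper}),
and Reynolds later described uniformity by the preservation of relations
\cite{reynolds83}. The usual $\beta\eta$-equality reflects little of this,
since it distinguishes terms that differ only in a type argument which is
never used. Longo, Milsted and Soloviev \cite{lms} therefore added the
following equation, a special case of a rule of Cardelli, Martini,
Mitchell and Scedrov \cite{cmms}:
\[
M\,\tau = M\,\tau' \qquad
\mbox{if $M:\forall X.\sigma$ and $X$ is not free in $\sigma$.}
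\]
They called it Axiom C, and proved that it has a strong consequence. If
$M$ and $N$ have type $\forall X.\sigma$, where $X$ may now occur in
$\sigma$, and if $M\,\tau=N\,\tau$ for a single type $\tau$, then $M=N$.
This is the {\em Genericity Theorem}: every type is as good as a fresh
variable for testing polymorphic terms. Abramsky and Jagadeesan later
studied genericity in a game model \cite{aj}.

These results concern second-order polymorphism. Axiom C makes equally
good sense in Girard's higher-order system $\Fw$ and in the Calculus of
Constructions \cite{coc}, where the quantified variable may be a type
operator. As far as we know, it has remained open whether the Genericity
Theorem holds there. We answer this question negatively, even for
quantification over ordinary types. For every type $\tau$, there are two
terms of $\Fw$ which agree at $\tau$ and nowhere else, and which use no
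kind other than $*$, $*\ar *$ and those in $\tau$. We then characterize the
sets of closed types on which agreement does imply equality. They are
exactly the sets whose members begin with quantifiers of infinitely many
different kinds. Thus, all closed types together suffice, but the closed
types of System F do not.

The reason for the failure is that Axiom C can replace a constant operator
$G$ by the identity. This is well typed only if the arguments that $G$ was
hiding are equal, and it may open the way to other replacements. We use
this to associate with each higher-order unification problem two terms
that are equal if and only if the problem has a solution. The positive
result has a different proof, in which a quantifier that does not occur in
the two terms is removed from the whole derivation of their equality. Both
proofs work on normal forms, and so rest on the normalization theorem
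obtained by the method of Tait \cite{tait} and Girard \cite{girard72}.

Section~\ref{sec-calculus} presents the calculus and a description of its
equality on normal forms. The characterization is proved in
Section~\ref{sec-genericity}. Section~\ref{sec-examples} gives examples,
the undecidability of equality, a weak form of genericity which does
survive, and the extension to dependent types. Some remaining questions
are listed in Section~\ref{sec-conclusion}.


\section{Higher-Order Polymorphism with Axiom C}
\label{sec-calculus}

We use the Church-style presentation of $\Fw$, for which we refer to
\cite{girard72,gallier}. We first fix the language, then the equality, and
finally the notion of genericity.

\subsection{The language}

\subsubsection{Kinds and constructors}

\begin{defn}[Constructors]
  {\em Kinds} are generated by $\kappa = * ~|~ \kappa\ar\kappa$. There are
  infinitely many {\em type variables} of each kind. {\em Constructors}
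  are the simply-typed $\lambda$-terms, with kinds playing the role of
  types, built from type variables and from the constants
  \[
  {\ar} : *\ar *\ar * \qquad\mbox{and}\qquad
  \forall_\kappa:(\kappa\ar *)\ar * \quad\mbox{for each kind $\kappa$.}
  \]
  They are identified modulo $\beta\eta$. A {\em type} is a constructor of
  kind $*$.
\end{defn}

We represent a constructor by its long normal form, to which the words
``occurs'', ``free'' and ``head'' refer. The head of a type is a variable,
the arrow, or some $\forall_\kappa$. The letters $A,B,E$ denote
constructors and $\rho,\sigma,\tau,s,t$ denote types. We write
$\forall Y{:}\kappa.\sigma$ for $\forall_\kappa(\lambda Y.\sigma)$, and
omit $\kappa$ when it is $*$ or is clear from the context. Let
$\bot=\forall Y.Y$. Every kind $\kappa$ has a closed constructor
$\bot_\kappa=\lambda\vec{Y}.\bot$. Two operators of kind $*\ar *$ will play
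a special role, the identity and a dummy operator:
\[
\Id=\lambda Y.Y, \qquad \Du=\lambda Y.\bot .
\]

\begin{lem}[Substitution at kind $*$]
\label{lem-star}
Let $Y$ be a variable of kind $*$ which is free in $\rho$.
\begin{enumerate}
\item If $\rho[\tau/Y]=\rho[\tau'/Y]$ then $\tau=\tau'$.
\item If $\rho[\tau/Y]=\tau$ then $\rho=Y$.
\end{enumerate}
\end{lem}

\begin{proof}
  Since $Y$ is never applied, the long normal form of $\rho[\tau/Y]$ is
  obtained by writing $\tau$ at each occurrence of $Y$. For (1), compare
  the two sides at such an occurrence. For (2), compare their sizes.
\end{proof}

For the same reason, substituting for a variable of kind $*$ erases no
other variable.

\subsubsection{Terms}

\begin{defn}[Terms]
  Terms are generated by
  \[
  M = x ~|~ \lambda x{:}\sigma.M ~|~ M\,M ~|~ \Lambda Y{:}\kappa.M ~|~ M\,A .
  \]
  A context $\Gamma$ assigns types to finitely many term variables.  Variables, $\lambda$-abstractions and applications to terms are typed as
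  in the simply-typed $\lambda$-calculus. Moreover:
  \begin{itemize}
  \item if $\Gamma\vdash M:\sigma$ and $Y$ is not free in $\Gamma$, then
    $\Gamma\vdash\Lambda Y{:}\kappa.M:\forall Y{:}\kappa.\sigma$,
  \item if $\Gamma\vdash M:\forall_\kappa E$ and $A$ has kind $\kappa$,
    then $\Gamma\vdash M\,A:E\,A$.
  \end{itemize}
\end{defn}

A {\em binder} is a prefix $\lambda x{:}\sigma$ or $\Lambda Y{:}\kappa$. An
{\em argument} is a term or a constructor. A term is {\em neutral} if it is
a variable applied to zero or more arguments. Bound variables are always
renamed so as to avoid clashes. A term has at most one type in a given
context, typing is stable under substitution, and unused term variables
can be added to or removed from the context.

\subsubsection{Computational rules}

The reduction rules are the usual ones:
\[
\begin{array}{rclcrcll}
(\lambda x{:}\sigma.M)\,N &\ar_\beta& M[N/x], &&
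\lambda x{:}\sigma.M\,x &\ar_\eta& M & \mbox{if $x\notin\FV(M)$},\\
(\Lambda Y{:}\kappa.M)\,A &\ar_\beta& M[A/Y], &&
\Lambda Y{:}\kappa.M\,Y &\ar_\eta& M & \mbox{if $Y\notin\FV(M)$}.
\end{array}
\]
We use the following classical facts \cite{girard72,gallier,geuvers}. On
well-typed terms, $\beta$-reduction and $\beta\eta$-reduction preserve
types, and both are strongly normalizing and confluent. We write $\nf(M)$
for the $\beta$-normal form of $M$.

A $\beta$-normal term is a sequence of binders followed by a neutral term
whose arguments are $\beta$-normal. It follows that an $\eta$-reduct of a
$\beta$-normal term is $\beta$-normal. Substituting a constructor creates
no $\beta$-redex in a term, so that
\[
\nf(M[A/Z])=\nf(M)[A/Z].
\]

\subsection{Axiom C}

\begin{defn}[Equality]
  The relation $\eqc$, between terms that have the same type in the same
  context, is the least congruence which contains $\beta\eta$-conversion
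  and the following {\em Axiom C}: if
  $\Gamma\vdash M:\forall Y{:}\kappa.\sigma$ and $Y$ is not free in
  $\sigma$, then $M\,A\eqc M\,B$ for all $A$ and $B$ of kind $\kappa$.
\end{defn}

Note that the axiom applies to quantifiers of every kind. As an example,
let $g:\forall Y.(Y\ar Y)\ar R$. The term
$\Lambda Y.g\,Y\,(\lambda z{:}Y.z)$ has type $\forall Y.R$, hence
\[
g\,\tau\,(\lambda z{:}\tau.z)\eqc g\,\tau'\,(\lambda z{:}\tau'.z).
\]
The two sides are instances of one term in which $Y$ is free. We now show
that every use of Axiom C has this form.

\begin{defn}[Instance step]
  Let $\Gamma\vdash P:\sigma$, let $Z$ be a type variable which is free
  neither in $\Gamma$ nor in $\sigma$, and let $A$ have the kind of $Z$.
  The passage from $P$ to $P[A/Z]$ is an {\em instance step}.
\end{defn}

Both terms have type $\sigma$ in $\Gamma$. They are equal, since
\[
P=_\beta(\Lambda Z.P)\,Z\eqc(\Lambda Z.P)\,A=_\beta P[A/Z].
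\]
The same holds of a simultaneous substitution for several such variables,
which can be carried out in several steps after a renaming.

\begin{lem}[Chains of normal forms]
\label{lem-chain}
Let $M$ and $N$ have type $\sigma$ in $\Gamma$. If $M\eqc N$, then there is
a sequence of $\beta$-normal terms of type $\sigma$ in $\Gamma$, leading
from $\nf(M)$ to $\nf(N)$, in which any two consecutive terms are related,
in one direction or the other, by an $\eta$-step or by an instance step.
\end{lem}

\begin{proof}
  Let $\sim$ be the equivalence generated, for each context and type, by
  $\beta\eta$-conversion and instance steps. It contains Axiom C, because
  $M\,A$ and $M\,B$ are instances of $M\,Z$ for a fresh $Z$.

  To see that $\sim$ is a congruence, it suffices to apply a term former
  to a pair $P[A/Z]$, $P[B/Z]$, where $Z$ may be taken fresh for
  everything except $P$. For an application or a $\lambda$-abstraction, we
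  apply the same former to $P$, and obtain a term of which both results
  are instances. For an abstraction $\Lambda Y$, the variable $Y$ may be
  free in $A$ and $B$. We then take a fresh $Z'$ of the appropriate kind
  and let $P'=\Lambda Y.P[Z'\,Y/Z]$. The type of $P'$ does not contain
  $Z'$, and
  \[
  P'[\lambda Y.A/Z']=\Lambda Y.P[A/Z],\qquad
  P'[\lambda Y.B/Z']=\Lambda Y.P[B/Z].
  \]
  Therefore $\eqc$ is included in $\sim$.

  Now take a sequence of conversions and instance steps from $M$ to $N$,
  and $\beta$-normalize all its terms. An instance step remains an
  instance step. Two $\beta\eta$-convertible $\beta$-normal terms have a
  common reduct, which both reach by $\eta$-steps through $\beta$-normal
  terms.
\end{proof}

\subsection{Generic sets of types}

\begin{defn}[Genericity]
  Two terms $M$ and $N$ of type $\forall X{:}\kappa.\sigma$ {\em agree} at
  a constructor $A$ of kind $\kappa$ if $M\,A\eqc N\,A$. A set $\cT$ of
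  types is {\em generic} if any two terms of a type
  $\forall X{:}{*}.\sigma$, in any context, that agree at all members of
  $\cT$ are equal. A type $\tau$ is {\em generic} if $\{\tau\}$ is.
\end{defn}

By the $\eta$-rule, $M$ and $N$ are equal if and only if they agree at a
fresh variable. The theorem of \cite{lms} says that, in System F, every
type is generic. Axiom C is needed for this. With $g$ as above, the terms
$\Lambda X.g\,X\,(\lambda z{:}X.z)$ and
$\Lambda X.g\,\tau\,(\lambda z{:}\tau.z)$ have $\beta$-equal instances at
$\tau$, but are not $\beta\eta$-equal.


\section{Genericity}
\label{sec-genericity}

We first build unequal terms with a prescribed set of points of agreement.
We then show that unequal terms cannot agree at a type beginning with a
quantifier that they do not mention. The characterization of generic sets
follows from these two facts.

\subsection{Encoding of unification problems}

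\begin{defn}[Unification problems]
  A {\em problem} $\cP$ is given by a list $\vec{U}$ of type variables of
  any kinds, called its {\em unknowns}, and by two types $s$ and $t$. The
  other free variables of $s$ and $t$ are its {\em parameters}. It is
  {\em solvable} if $s\theta=t\theta$ for some substitution $\theta$ of
  arbitrary constructors for the unknowns.
\end{defn}

A finite list of equations $s_i=t_i$ between types amounts to the single
equation $s_1\ar\ldots\ar s_k=t_1\ar\ldots\ar t_k$. We will use such lists
freely.

Fix a problem $\cP$ and distinct fresh variables $R$ of kind $*$ and
$K,F,G$ of kind $*\ar *$. We put
\[
\begin{array}{rcl}
\Phi &=& (\forall Y.F\,(G\,Y))\ar G\,s,\\
\Psi &=& (\forall Y.G\,(F\,Y))\ar G\,t,\\
\gamma &=& \forall F.\forall G.\forall\vec{U}.\,(K\,\Phi\ar K\,\Psi)\ar R,
\end{array}
\]
and we work in the context $\Gamma_\cP$ consisting of the single
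declaration $g:\gamma$.

\begin{defn}[Admissible triples]
  Let $A$ and $B$ have kind $*\ar *$, and let $\theta$ be a substitution
  for $\vec{U}$. The triple $(A,B,\theta)$ is {\em admissible} if, for a
  fresh variable $Y$,
  \begin{enumerate}
  \item $A\,(B\,Y)=B\,(A\,Y)$,
  \item $B\,(s\theta)=B\,(t\theta)$.
  \end{enumerate}
  This says that $\Phi$ and $\Psi$ become the same type $\Phi'$ when $A$,
  $B$ and $\vec{U}\theta$ are substituted for $F$, $G$ and $\vec{U}$. We
  then define the following term of type $R$:
  \[
  \tr{A,B,\theta} = g\;A\;B\;(\vec{U}\theta)\;(\lambda z{:}K\,\Phi'.z).
  \]
\end{defn}

For example, $(\Id,\Du,\theta)$ and $(\Du,\Du,\theta)$ are admissible for
every $\theta$. The variables $K$ and $R$ are there to ensure that $R$ has
no unexpected inhabitant.

\begin{lem}[Normal inhabitants]
\label{lem-inhabitants}
Every $\beta$-normal term of type $R$ in $\Gamma_\cP$ is of the form
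$\tr{A,B,\theta}$ for an admissible triple. Such a term has no
$\eta$-redex.
\end{lem}

\begin{proof}
  The type of a neutral term headed by $g$ is a quantified type, a type of
  the form $(K\,\rho\ar K\,\rho')\ar R$, or $R$. In particular, it is
  neither of the form $K\,\rho$ nor of the form $K\,\rho\ar K\,\rho'$.

  A $\beta$-normal term of type $R$ is neutral, hence is
  $g\,A\,B\,(\vec{U}\theta)\,P$. Here $P$ is $\beta$-normal of type
  $K\,\Phi'\ar K\,\Psi'$, where $\Phi'$ and $\Psi'$ are the corresponding
  instances of $\Phi$ and $\Psi$. By the first paragraph, $P$ is not
  neutral, so $P=\lambda z{:}K\,\Phi'.Q$. The term $Q$ has type
  $K\,\Psi'$, so it is neutral, and its head is not $g$. Its head is thus
  $z$, whose type allows no argument. Hence $Q=z$ and $\Phi'=\Psi'$. The
  last assertion is clear.
\end{proof}

Let $\theta_0$ send each unknown of kind $\kappa$ to $\bot_\kappa$.

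\begin{lem}[Solvable problems]
\label{lem-solvable}
If $\cP$ is solvable, then
$\tr{\Id,\Du,\theta_0}\eqc\tr{\Du,\Du,\theta_0}$.
\end{lem}

\begin{proof}
  Let $\theta$ be a solution, and let $\iota$ send the unknowns to distinct
  fresh variables. For $A\in\{\Id,\Du\}$, both $\tr{A,\Du,\theta_0}$ and
  $\tr{A,\Du,\theta}$ are obtained from $\tr{A,\Du,\iota}$ by instance
  steps, so they are equal.

  Let $H$ be a fresh variable of kind $*\ar *$. It commutes with $\Id$ and
  with itself, and $s\theta=t\theta$. Thus $(\Id,H,\theta)$ and
  $(H,H,\theta)$ are admissible. Substituting $\Du$ and $\Id$ for $H$ in
  the first and then in the second, we get
  \[
  \tr{\Id,\Du,\theta}\eqc\tr{\Id,H,\theta}\eqc\tr{\Id,\Id,\theta}
  \eqc\tr{H,H,\theta}\eqc\tr{\Du,\Du,\theta},
  \]
  which concludes the proof.
\end{proof}

\begin{lem}[Unsolvable problems]
\label{lem-unsolvable}
If $\cP$ is not solvable, then
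$\tr{\Id,\Du,\theta_0}\neq_C\tr{\Du,\Du,\theta_0}$.
\end{lem}

\begin{proof}
  Call an operator $\lambda Y.\rho$ {\em constant} if $Y$ is not free in
  $\rho$. We claim that, in every admissible triple $(A,B,\theta)$, the
  operator $A$ is either $\Id$ or constant.

  Write $A=\lambda Y.\rho$ and $B=\lambda Y.\tau$. If $Y$ were free in
  $\tau$, then condition (2) and Lemma~\ref{lem-star}.1 would give
  $s\theta=t\theta$. So $B$ is constant, and condition (1) reads
  $\rho[\tau/Y]=\tau$. By Lemma~\ref{lem-star}.2, either $\rho=Y$ or $Y$
  is not free in $\rho$. This proves the claim.

  By Lemma~\ref{lem-inhabitants}, the $\beta$-normal terms of type $R$ in
  $\Gamma_\cP$ are therefore split into two disjoint classes, according to
  whether the first argument of $g$ is $\Id$ or is constant. An instance
  of $\Id$ is $\Id$, and an instance of a constant operator is constant.
  Hence the two ends of an instance step are in the same class. There are
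  no $\eta$-steps between these terms. So every sequence as in
  Lemma~\ref{lem-chain} stays in one class, whereas the two given terms
  are in different classes.
\end{proof}

\begin{lem}[Main lemma]
\label{lem-main}
Let $\cP$ be a problem, and let $X$ be a variable of any kind $\kappa$
which is not an unknown. There are two terms $M_\cP$ and $N_\cP$ of the
same type $\forall X{:}\kappa.\sigma$, whose only free variables are the
parameters of $\cP$ other than $X$, such that:
\begin{enumerate}
\item $M_\cP$ and $N_\cP$ agree at $A$ if and only if $\cP[A/X]$ is
  solvable,
\item $M_\cP\eqc N_\cP$ if and only if $\cP$ is solvable.
\end{enumerate}
In (1), the unknowns are first renamed so as not to be free in $A$.
\end{lem}

\begin{proof}
  We take
  \[
  \begin{array}{rcl}
  M_\cP &=& \Lambda X.\Lambda R.\Lambda K.\lambda g{:}\gamma.\,
            \tr{\Id,\Du,\theta_0},\\
  N_\cP &=& \Lambda X.\Lambda R.\Lambda K.\lambda g{:}\gamma.\,
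            \tr{\Du,\Du,\theta_0}.
  \end{array}
  \]
  By $\beta$-conversion and congruence, $M_\cP\,A\eqc N_\cP\,A$ holds if
  and only if the terms $\tr{\Id,\Du,\theta_0}$ and
  $\tr{\Du,\Du,\theta_0}$ associated with the problem $\cP[A/X]$ are
  equal. So (1) follows from Lemmas~\ref{lem-solvable} and
  \ref{lem-unsolvable}. Assertion (2) is the case $A=X$.
\end{proof}

\subsection{Elimination of a fresh quantifier}

In this subsection, we fix a kind $\kappa$ and a variable $X$ of kind $*$.
We want to turn a proof of $M\,\tau\eqc N\,\tau$, where $\tau$ has head
$\forall_\kappa$, into a proof of $M\,X\eqc N\,X$, by replacing every type
with head $\forall_\kappa$ by $X$. The obstacle is that the proof may
$\eta$-expand a subterm of such a type, and then modify the constructors
inside the expansion, so that it is no longer an $\eta$-redex. The next
definition describes the terms that can arise in this way.

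\begin{defn}[Tame terms]
  The {\em plain} neutral terms $n$ and the {\em tame} terms $P$ are the
  $\beta$-normal terms defined by mutual induction as follows:
  \begin{enumerate}
  \item a variable is plain,
  \item if $n$ is plain, then so are $n\,P$ for $P$ tame, and $n\,A$ for
    $A$ of a kind other than $\kappa$,
  \item a plain term is tame,
  \item if $P$ is tame, then so are $\lambda x{:}\rho.P$, and
    $\Lambda Y{:}\kappa'.P$ for $\kappa'\neq\kappa$,
  \item the term
    \[
    \Lambda Y{:}\kappa.\;\xi_1\ldots\xi_m.\;n\;A\;e_1\ldots e_m
    \qquad(m\ge 0)
    \]
    is tame if $n$ is plain, $A$ has kind $\kappa$, the $\xi_i$ are
    binders, the $e_i$ are arbitrary $\beta$-normal arguments, and no term
    variable bound by one of the $\xi_i$ is free in $n$.
  \end{enumerate}
  A term of the last form is a {\em block}, and $n$ is its {\em core}.
\end{defn}

The core is determined by the block: it is the part of the body that
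precedes the first argument of kind $\kappa$. So each tame term is
generated in only one way.

\begin{defn}[Translation]
  For a constructor $A$, let $A^\circ$ be the result of replacing the
  constant $\forall_\kappa$ by $\lambda E.X$. Contexts are translated
  pointwise. For a tame term in which $X$ does not occur, we put
  \[
  \begin{array}{c}
  x^\circ=x,\qquad (n\,P)^\circ=n^\circ\,P^\circ,\qquad
  (n\,A)^\circ=n^\circ\,A^\circ,\\[2pt]
  (\lambda x{:}\rho.P)^\circ=\lambda x{:}\rho^\circ.P^\circ,\qquad
  (\Lambda Y{:}\kappa'.P)^\circ=\Lambda Y{:}\kappa'.P^\circ
  \quad(\kappa'\neq\kappa).
  \end{array}
  \]
  The translation of a block with core $n$ is obtained from $n^\circ$ by
  substituting the closed constructor $\bot_{\kappa'}$ for each type
  variable, of kind $\kappa'$, that is bound by $\Lambda Y$ or by one of
  the $\xi_i$.
\end{defn}

The translation introduces no free variable other than $X$. On
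constructors, it commutes with application, and with substitution for
variables other than $X$.

\begin{lem}[Properties of the translation]
\label{lem-translation}
Assume that $X$ does not occur in the terms, contexts and constructors
being translated, and that $Z\neq X$.
\begin{enumerate}
\item If $P$ is tame and $\Delta\vdash P:\rho$, then
  $\Delta^\circ\vdash P^\circ:\rho^\circ$.
\item A $\beta$-normal term $P$ is tame if and only if $P[A/Z]$ is tame.
  In this case, $(P[A/Z])^\circ=P^\circ[A^\circ/Z]$.
\item Let $P\ar_\eta P'$ with $P$ $\beta$-normal. Then $P$ is tame if and
  only if $P'$ is tame. In this case, $P^\circ=_{\beta\eta}P'^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{description}

\item[(1)] We use induction on $P$. Cases (1) to (4) of the definition of
  tame terms are immediate, since the translation preserves the arrow and
  the quantifiers other than $\forall_\kappa$.

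  Let $P$ be a block with core $n$. The type $\rho$ of $P$ has head
  $\forall_\kappa$, so $\rho^\circ=X$. The type of $n$ also has head
  $\forall_\kappa$, because $n$ is applied to a constructor of kind
  $\kappa$. The term variables bound by the $\xi_i$ are not free in $n$,
  so $n$ has this type in $\Delta$. By induction,
  $\Delta^\circ\vdash n^\circ:X$. The type variables bound by the block
  are different from $X$ and are not free in $\Delta^\circ$. Substituting
  for them gives $\Delta^\circ\vdash P^\circ:X$.

\item[(2)] Tameness depends on the constructors of a term only through
  their kinds. The equation follows by induction on $P$. For a block, it
  uses the fact that the $\bot_{\kappa'}$ are closed and that the bound
  variables are not free in $A^\circ$.

\item[(3)] Since $P$ is $\beta$-normal, the contracted redex has the form
  $\xi.\,u\,v$, where $u$ is neutral and $\xi$ binds the variable $v$,
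  which is not free in $u$. Moreover, the redex is not applied to an
  argument. Recall that $\eta$-steps do not change the set of free term
  variables.

  Assume first that $P$ is tame. We use induction on $P$, and prove at the
  same time that $P'$ is plain if $P$ is.
  \begin{itemize}
  \item $P$ is plain. The redex lies in one of its term arguments, to which
    the induction hypothesis applies.
  \item $P=\xi.Q$ is formed by case (4). If the redex lies in $Q$, we use
    the induction hypothesis. Otherwise $Q=u\,v$. As $Q$ is tame and is
    not an abstraction, it is plain, and so is $u$. Then $P'=u$ is tame,
    and $P^\circ=\xi^\circ.\,u^\circ\,v\ar_\eta u^\circ$, where
    $\xi^\circ$ is the translated binder.
  \item $P$ is a block. If the redex lies in the core, we use the induction
    hypothesis. If it lies in some $e_i$, then $P'$ is a block with the
    same translation. The only other possibility is that it consists of
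    the last binder and the last argument. If $m\ge 1$, then $P'$ is a
    block with the same core and with $m-1$ in place of $m$. If $m=0$,
    then $P'$ is the core. In both cases, the variable of the removed
    binder is not free in the core, so $P'^\circ=P^\circ$.
  \end{itemize}

  Assume now that $P'$ is tame. The term $P$ is obtained from $P'$ by
  expanding a neutral subterm $u$ which is not applied to an argument. We
  show by induction on $P'$ that $P$ is tame.
  \begin{itemize}
  \item $P'$ is plain. If $u$ lies in a term argument, the induction
    hypothesis shows that $P$ is plain. Otherwise $u=P'$. If $v$ is a type
    variable of kind $\kappa$, then $P$ is a block with $m=0$. If not,
    $u\,v$ is plain and $P$ is tame by case (4).
  \item $P'$ is formed by case (4). Then $u$ lies in its body, and we use
    the induction hypothesis.
  \item $P'$ is a block. If $u$ lies in a term argument of the core, we use
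    the induction hypothesis. If it lies in some $e_i$, then $P$ is a
    block. Otherwise $u$ is the whole body $n\,A\,e_1\ldots e_m$, and $P$
    is a block with $m+1$ in place of $m$.
  \end{itemize}
  The equation between the translations follows from the first part.
\end{description}
\end{proof}

\begin{lem}[Fresh quantifiers are generic]
\label{lem-fresh}
Let $M$ and $N$ have type $\forall X{:}{*}.\sigma$ in $\Gamma$. Assume that
$\forall_\kappa$ does not occur in $\Gamma$, $\sigma$, $M$ or $N$, and that
$M$ and $N$ contain no binder $\Lambda Y{:}\kappa$. If $M$ and $N$ agree at
a type $\tau$ with head $\forall_\kappa$, then $M\eqc N$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem-chain}, there is a sequence $P_0,\ldots,P_k$ of
  $\beta$-normal terms of type $\sigma[\tau/X]$ in $\Gamma$, leading from
  $\nf(M\,\tau)$ to $\nf(N\,\tau)$ by $\eta$-steps and instance steps. We
  rename $X$ so that it occurs nowhere in $\Gamma$, $M$, $N$, $\tau$, this
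  sequence, or the substitutions used in it. Let $M_0=\nf(M\,X)$ and
  $N_0=\nf(N\,X)$. Then $P_0=M_0[\tau/X]$ and $P_k=N_0[\tau/X]$.

  Reduction creates neither constants nor binders of a new kind. So $M_0$
  contains neither $\forall_\kappa$ nor a binder $\Lambda Y{:}\kappa$. By
  induction on its typing derivation, $\forall_\kappa$ does not occur in
  the type of any of its subterms, and hence no subterm is applied to a
  constructor of kind $\kappa$. It follows that $P_0$ is tame and contains
  no block. Since $\tau^\circ=X$, we have $(A[\tau/X])^\circ=A$ for every
  constructor $A$ in which $\forall_\kappa$ does not occur. Thus
  $P_0^\circ=M_0$. In the same way, $P_k^\circ=N_0$,
  $\Gamma^\circ=\Gamma$ and $(\sigma[\tau/X])^\circ=\sigma$.

  By Lemma~\ref{lem-translation}, all the $P_i$ are tame, and all the
  $P_i^\circ$ have type $\sigma$ in $\Gamma$. An $\eta$-step is translated
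  into a $\beta\eta$-conversion. Consider an instance step on a variable
  $Z$. This variable is different from $X$ and is not free in $\Gamma$ or
  in $\sigma[\tau/X]$, so it is not free in $\sigma$. The step is therefore
  translated into an instance step. Hence $M_0\eqc N_0$, that is,
  $M\,X\eqc N\,X$, and so $M\eqc N$.
\end{proof}

The characterization is now a short consequence of
Lemmas~\ref{lem-main} and \ref{lem-fresh}.

\begin{thm}[Generic sets of types]
\label{th-generic}
A set $\cT$ of closed types of $\Fw$ is generic if and only if there are
infinitely many kinds $\kappa$ such that $\cT$ contains a type with head
$\forall_\kappa$. When $\cT$ is not generic, this is witnessed by two
closed terms.
\end{thm}

\begin{proof}
  Assume that there are infinitely many such kinds. Given two terms that
  agree on $\cT$, one of these kinds satisfies the hypothesis of
  Lemma~\ref{lem-fresh}, so the terms are equal.

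  Assume that the only such kinds are $\kappa_1,\ldots,\kappa_m$. As a
  closed type cannot have a variable as its head, the head of every member
  of $\cT$ is the arrow or one of the $\forall_{\kappa_i}$. Consider the
  problem $\cP$ with the single parameter $X$, with unknowns $V$ and $W$
  of kind $*$, $E_i$ of kind $\kappa_i\ar *$, and $S$ taking $m+1$
  arguments of kind $*$, and with the two equations
  \[
  \forall Y.\,S\,Y\ldots Y=\forall Y.Y, \qquad
  S\;(V\ar W)\;(\forall_{\kappa_1}E_1)\ldots(\forall_{\kappa_m}E_m)=X .
  \]
  A constructor $\lambda Y_0\ldots Y_m.\rho$ satisfies the first equation
  exactly when $\rho$ is one of the $Y_i$, that is, when it is a
  projection. Therefore $\cP[\tau/X]$ is solvable if and only if the head
  of $\tau$ is the arrow or one of the $\forall_{\kappa_i}$. In particular,
  $\cP$ itself is not solvable. By Lemma~\ref{lem-main}, the closed terms
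  $M_\cP$ and $N_\cP$ agree on $\cT$ and are not equal.
\end{proof}

Thus no closed type is generic, and neither is any finite set of closed
types, nor the set of all closed types of System F. The set of all closed
types of $\Fw$ is generic.


\section{Examples and Extensions}
\label{sec-examples}

We now give some other uses of the main lemma, and examine which part of
the second-order theory is left intact.

\subsection{Agreement at exactly one type}

Let $\tau$ be any type, closed or not, in which $X$ is not free. Take the
problem with no unknown and with the equation $X=\tau$. The type of $g$ is
then
\[
\forall F.\forall G.\,
\Bigl(K\bigl((\forall Y.F\,(G\,Y))\ar G\,X\bigr)\ar
      K\bigl((\forall Y.G\,(F\,Y))\ar G\,\tau\bigr)\Bigr)\ar R .
\]
Omitting the annotation of $z$, the bodies of the two terms are
\[
g\;\Id\;\Du\;(\lambda z.z) \qquad\mbox{and}\qquad
g\;\Du\;\Du\;(\lambda z.z).
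\]
By Lemma~\ref{lem-main}, the terms agree at $\tau$ and at no other type.
When $X$ is replaced by $\tau$, the second argument $\Du$ can be changed
into $\Id$, after which both arguments can be changed together into $\Du$.
For any other value of $X$, the second argument must remain constant, and
the first one cannot move.

If $\tau$ is a type of System F, this example only uses the kinds $*$ and
$*\ar *$. The Genericity Theorem thus fails as soon as one can quantify
over unary type operators. The $\eta$-rules are not responsible, since
Lemma~\ref{lem-solvable} does not use them.

The same construction applies to a variable $X$ of any kind. Given a
constructor $A$ of this kind, the equation
$\forall\vec{Y}.X\,\vec{Y}=\forall\vec{Y}.A\,\vec{Y}$ yields two terms that
agree at $A$ only.

\subsection{Recursively enumerable sets}

In System F, two terms agree either everywhere or nowhere. In $\Fw$, the
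set where they agree can be as complicated as its definition allows. Let
$\mathsf{S}=\lambda Y.\bot\ar Y$, and let $\overline{n}$ be the closed type
$\mathsf{S}^n\,\bot$. We use Matiyasevich's theorem \cite{matiyasevich}:
for every recursively enumerable set $W$ of natural numbers, there are
polynomials $p$ and $q$ with natural coefficients such that $n\in W$ if
and only if $p(n,\vec{m})=q(n,\vec{m})$ for some natural numbers
$\vec{m}$. The way of expressing such an equation as a unification problem
is standard \cite{goldfarb,dowek}.

\begin{thm}[Undecidability]
\label{th-undecidable}
For every recursively enumerable set $W$, there are two closed terms of
$\Fw$ that agree at a type $\tau$ if and only if $\tau=\overline{n}$ for
some $n\in W$. Consequently, the relation $\eqc$ is
$\Sigma^0_1$-complete.
\end{thm}

\begin{proof}
  Take unknowns $U_0,\ldots,U_k$ of kind $(*\ar *)\ar *\ar *$, one for each
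  variable of $p$ and $q$. Let $\hat{p}$ and $\hat{q}$ be the constructors
  obtained from $p$ and $q$ by using the addition and multiplication of
  Church numerals of this kind. Consider the equations
  \[
  \forall Y.\,U_i\,\Id\,Y=\forall Y.Y \quad(0\le i\le k),\qquad
  U_0\,\mathsf{S}\,\bot=X,\qquad
  \hat{p}\,\mathsf{S}\,\bot=\hat{q}\,\mathsf{S}\,\bot .
  \]
  Suppose that $\lambda F.\lambda Y.\rho$ satisfies the $i$-th equation of
  the first group, so that $\rho[\Id/F]=Y$. A head other than $F$ survives
  this substitution. So either $\rho=Y$, or $\rho=F\,\rho'$ with
  $\rho'[\Id/F]=Y$. By induction, the constructor is a Church numeral.
  Conversely, every Church numeral satisfies this equation. Since the
  types $\overline{n}$ are pairwise distinct, the problem with $\tau$ in
  place of $X$ is solvable exactly when $\tau=\overline{n}$ with $n\in W$.
  We conclude by Lemma~\ref{lem-main}.

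  The relation $\eqc$ is recursively enumerable by definition, and we have
  just reduced every recursively enumerable set to it.
\end{proof}

Undecidability already holds for terms that only use kinds of the form
$*\ar\ldots\ar *$. Goldfarb proved that second-order unification is
undecidable over a signature made of individual constants and a binary
function constant \cite{goldfarb}. Represent these constants by
parameters. A solution in our sense gives a solution over Goldfarb's
signature: replace every other free variable, the arrow and every
$\forall_\kappa$ by a constructor that ignores its arguments and returns
one of the individual constants. The converse is clear, and so
Lemma~\ref{lem-main}.2 applies.

\subsection{Weak genericity}

In the counterexamples, Axiom C is needed to prove that the two instances
are equal. This cannot be avoided. The next result is proved for System F
in \cite{lms}, as a step toward the Genericity Theorem. As there, we build
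a common generalization of the two terms, an idea that goes back to
anti-unification \cite{plotkin}.

\begin{thm}[Weak genericity]
\label{th-weak}
Let $M$ and $N$ have type $\forall X{:}{*}.\sigma$ in $\Gamma$. If
$M\,\tau=_{\beta\eta}N\,\tau$ for some type $\tau$, then $M\eqc N$.
\end{thm}

\begin{proof}
  Take $X$ fresh, and let $M_0$ and $N_0$ be the $\beta\eta$-normal forms
  of $M\,X$ and $N\,X$. Substituting $\tau$ for $X$ erases no bound
  variable and turns no constructor into a bound variable, so it creates
  no $\eta$-redex. By confluence, $M_0[\tau/X]$ and $N_0[\tau/X]$ are the
  same term.

  Take fresh variables $Z_1$ and $Z_2$ of kind $*$, and let
  $\theta_1=[X/Z_1,\tau/Z_2]$ and $\theta_2=[\tau/Z_1,X/Z_2]$. We make two
  observations, each by induction on long normal forms.
  \begin{enumerate}
  \item A constructor $E$ is determined by $E\theta_1$ and $E\theta_2$.
    Indeed, $E\theta_i=X$ if and only if $E$ is $X$ or $Z_i$. This
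    identifies the cases where $E$ is $X$, $Z_1$ or $Z_2$. In every other
    case, both instances have the same initial binders and head as $E$.
  \item If $A[\tau/X]=B[\tau/X]$, and $Z_1$ and $Z_2$ do not occur in $A$ or
    $B$, then $A=E\theta_1$ and $B=E\theta_2$ for some $E$. Indeed, if
    $A=X$ then $B$ is $X$ or $\tau$ by Lemma~\ref{lem-star}.2, and we take
    $E=X$ or $E=Z_1$. The case $B=X$ is symmetric. Otherwise $A$ and $B$
    have the same initial binders and head, and we proceed with their
    arguments.
  \end{enumerate}
  By (2), there is a term $P$ such that $P\theta_1=M_0$ and
  $P\theta_2=N_0$.

  We show by induction on $Q$ that, if $Q\theta_i$ is typable in
  $\Delta\theta_i$ for $i=1,2$, then $Q$ is typable in $\Delta$. Only
  applications need attention. If both instances of the type of the
  function are arrows, then this type is none of $X$, $Z_1$, $Z_2$, so it is
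  an arrow. Its domain has the same two instances as the type of the
  argument, so they are equal by (1). The case of a quantified type is
  treated by the same argument on heads.

  Thus $P$ has a type in $\Gamma$. Both instances of this type are
  $\sigma$, so it is $\sigma$ by (1). As $Z_1$ and $Z_2$ are not free in
  $\Gamma$ or $\sigma$, we get $M_0\eqc P\eqc N_0$, and hence $M\eqc N$.
\end{proof}

\subsection{Dependent types}

In the Calculus of Constructions with $\beta\eta$-conversion, Axiom C is
stated as before, for an object of type $\Pi Y{:}\kappa.\sigma$ where
$\kappa$ is a kind and $Y$ is not free in $\sigma$. We use the standard map
$|\cdot|$ from this calculus to $\Fw$ \cite{paulin}. It deletes every
dependency of a kind or of a constructor on an object, and turns a product
of types over an object into an arrow. This map preserves typing, commutes
with substitution and is the identity on $\Fw$. It sends convertible
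constructors to the same constructor, and convertible objects to
$\beta\eta$-convertible terms.

\begin{thm}[Calculus of Constructions]
  In the Calculus of Constructions with Axiom C, no closed type is generic,
  and the equality of objects is undecidable.
\end{thm}

\begin{proof}
  The map $|\cdot|$ introduces no free variable, so it sends an instance of
  Axiom C to an instance of Axiom C. It ignores the objects that occur
  inside constructors. Hence it preserves equality. It follows that two
  terms of $\Fw$ are equal in the larger calculus if and only if they are
  equal in $\Fw$, and undecidability follows from
  Theorem~\ref{th-undecidable}.

  Let $\tau$ be a closed type. Consider the terms $M_\cP$ and $N_\cP$ for
  the equation $X=T$, where $T$ is another variable. They agree at $T$.
  Substituting $\tau$ for $T$ gives two closed objects that agree at
  $\tau$. Their images under $|\cdot|$ are the terms associated with the
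  unsolvable equation $X=|\tau|$. So these objects are not equal.
\end{proof}


\section{Conclusion}
\label{sec-conclusion}

We have determined to what extent the Genericity Theorem of \cite{lms}
extends to higher-order polymorphism. The results are the following:

\begin{enumerate}
\item The theorem fails in $\Fw$ and in the Calculus of Constructions, for
  every closed type. Quantification over operators of kind $*\ar *$ is
  enough to cause the failure.

\item A set of closed types of $\Fw$ is generic exactly when its members
  begin with quantifiers of infinitely many kinds. For two given terms, one
  type beginning with a quantifier that they do not use is enough.

\item Equality modulo Axiom C encodes higher-order unification, and is
  $\Sigma^0_1$-complete.

\item Agreement at one type still implies equality when the agreement holds
  by $\beta\eta$-conversion alone.
\end{enumerate}

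We leave three questions open. First, our counterexamples use Axiom C at
the kind $*\ar *$, and we have not studied the weaker theory of $\Fw$ in
which the axiom is allowed at kind $*$ only. Second,
Theorem~\ref{th-generic} concerns terms of type $\forall X{:}{*}.\sigma$.
When $X$ has a higher kind, we know that no single constructor is generic,
but the translation used for Lemma~\ref{lem-fresh} does not apply, since it
would have to recover the arguments of $X$. Third, genericity is trivially
restored by identifying all terms whose untyped erasures are
$\beta\eta$-equal. It would be interesting to have a direct description of
the least extension of Axiom C in which every type is generic.


\end{document}
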